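\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Equivalent conjectures on blowing-ups of $\mathbb P^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_r^n$ be the blowing-up of $\mathbb P^n$ at $r$ very general points. For $n\geq 4$ and every $r$ we characterize the asymptotically special nef divisors of $X_r^n$ by the subvarieties on which they have volume zero. We deduce that the expected description of the nef cone is equivalent to a finiteness property of special nef classes. We then settle the conjecture of Laface, Ugaglia and Vilches that no nef divisor of $X_r^n$ is asymptotically special: for $n\geq 4$ it holds exactly when $r<2^n$, and for $n=3$ exactly when $r\leq 8$. On $X_9^3$ it fails even for nef and big divisors.
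\end{abstract}

\maketitle

\section*{Introduction}

We work over $\mathbb C$. Denote by $X_r^n$ the blowing-up of $\mathbb P^n$ at very general points $p_1,\dots,p_r$, by $H$ the hyperplane class, by $E_i$ the exceptional divisor over $p_i$ and by $\ell_{ij}$ the strict transform of the line through $p_i$ and $p_j$. Classes are written as
\[
 D=dH-\sum_{i=1}^r m_iE_i .
\]
A divisor $D$ is {\em special} if $h^0(D)\cdot h^1(D)>0$. Following~\cite{luv}, it is {\em asymptotically special} if $h^1(kD)>0$ for all $k\gg0$, and {\em asymptotically non-special} if $h^1(kD)=0$ for all $k\gg 0$.

Laface, Ugaglia and Vilches relate these notions to the classical conjectures on the plane. By~\cite[Thm.~1 and Thm.~2]{luv}, all negative curves of $X_r^2$ are $(-1)$-curves if and only if no nef and big divisor is asymptotically special, and the SHGH conjecture holds if and only if no nef divisor is special. In any dimension they conjecture that no nef divisor of $X_r^n$ is asymptotically special~\cite[Conj.~3.1]{luv}, and~\cite[Thm.~3]{luv} is the case $r<2^n$. Here we extend the first equivalence to every dimension $n\geq4$, and we find the exact range in which their conjecture holds.

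We begin with a criterion valid for any number of points. Its assumptions on $r$ and on the $m_i$ are harmless: points with $m_i=0$ can be forgotten, and for $r\leq 1$ nef divisors have no higher cohomology.

\begin{introthm}
\label{thm:crit}
Let $n\geq4$, $r\geq 2$ and let $D$ be a nef divisor of $X_r^n$ with all $m_i>0$. The following conditions are equivalent.
\begin{enumerate}
\item $D$ is asymptotically non-special.
\item $D$ is not asymptotically special.
\item Every positive-dimensional subvariety $V\subseteq X_r^n$ with $D^{\dim V}\cdot V=0$ is one of the lines $\ell_{ij}$.
\item There is $k_0$ such that $H^i(kD+N)=0$ for all $i>0$, all $k\geq k_0$ and all nef divisors $N$.
\end{enumerate}
\end{introthm}

The main point is that any other subvariety on which $D$ has volume zero produces cohomology. The argument applies to real classes too, and this leads to the higher-dimensional form of~\cite[Thm.~1]{luv}.

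\begin{introthm}
\label{thm:equiv}
Let $n\geq 4$ and $r\geq2$. The following conditions are equivalent.
\begin{enumerate}
\item A real class of $X_r^n$ is nef if and only if
\[
 m_i\geq0,\qquad m_i+m_j\leq d\quad(i\neq j),\qquad \sum_i m_i^n\leq d^n .
\]
\item For each $\varepsilon>0$, only finitely many nef divisor classes with $D^n\geq\varepsilon d^n$ are special.
\end{enumerate}
They imply that every nef and big divisor is asymptotically non-special.
\end{introthm}

Condition (1) holds for $r\leq2^n$ by~\cite[Prop.~4.1]{clo}. For classes with equal multiplicities and large $r$ it follows from the recent work of OpenAI on Seshadri constants~\cite{oai}, and $r>3^n$ suffices by~\cite[Thm.~1]{lu26}.

Next we replace the hypothesis $r<2^n$ of~\cite[Thm.~3]{luv} with an inequality that does not involve $r$. Every nef divisor satisfies it when $r\leq 2^n$. For $I\subseteq\{1,\dots,r\}$ put
\[
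 A_I:=2H-\sum_{i\in I}E_i,\qquad A_s:=A_{\{1,\dots,s\}}.
\]

\begin{introthm}
\label{thm:range}
Let $r$ be arbitrary and consider the nef divisors $D$ of $X_r^n$ with $\sum_i m_i\leq 2^{n-1}d$.
\begin{enumerate}
\item If $n=3$, they have no higher cohomology.
\item If $n\geq4$, they are asymptotically non-special, except for the positive multiples of the classes $A_I$ with $|I|=2^n$, which are asymptotically special. Moreover there is a finite set $\mathcal F$ of classes such that each of these divisors with non-zero higher cohomology lies in $\mathcal F$, or in $\mathcal F+\mathbb N A_I$ for some $I$ with $|I|=2^n$.
\end{enumerate}
\end{introthm}

Part (1) is essentially contained in~\cite{dl} and is included for completeness. For $n\geq4$ the exceptions show that asymptotic speciality begins exactly at $\sum_i m_i=2^{n-1}d$. The constant is optimal for $n=3$ as well, and there the examples are big.

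\begin{introthm}
\label{thm:three}
For every odd $q\geq3$ the divisor
\[
 D_q:=(q^2+1)H-\frac{q^2+1}{2}\sum_{i=1}^7E_i-\frac{q^2-1}{2}E_8-qE_9
\]
of $X_9^3$ is nef and big, and $h^1(kD_q)\geq \frac{q-1}{2}k-1$ for all $k\geq1$.
\end{introthm}

The first example is $10H-5(E_1+\dots+E_7)-4E_8-3E_9$, and the ratio $\sum_i m_i/d=4+(q-1)/(q^2+1)$ tends to $4$. The last two theorems decide~\cite[Conj.~3.1]{luv} for all $n\geq3$ and all $r$.

\begin{introcor}
\label{cor}
Let $n\geq3$. The following conditions are equivalent.
\begin{enumerate}
\item No nef divisor of $X_r^n$ is asymptotically special.
\item Only finitely many nef classes of $X_r^n$ have non-zero higher cohomology.
\item Either $r<2^n$ or $(n,r)=(3,8)$.
\end{enumerate}
\end{introcor}

We do not prove that the conditions of Theorem~\ref{thm:equiv} hold when $r>2^n$. In particular, for $n\geq4$ and $r>2^n$ it remains open whether a nef and {\em big} divisor can be asymptotically special.

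It has been known since~\cite{lu04} that the quadric through nine points of $\mathbb P^3$ causes speciality. The nef cone of $X_9^3$ was shown not to be polyhedral in~\cite{clo}, assuming SHGH, and in~\cite{lu26}, by means of irrational Seshadri constants. Theorem~\ref{thm:three} requires {\em integral} nef classes of square zero on $X_{10}^2$ which come from nef classes of the threefold. The first integral nef classes of square zero and positive canonical degree on $X^2_{10}$ are in~\cite{chmr}. The sources of our methods are indicated where they are used.

In Section~\ref{sec:tame} we prove a vanishing theorem and find a cone of divisors to which it applies. Theorems~\ref{thm:crit} and~\ref{thm:equiv} are proved in Section~\ref{sec:pf12}. Section~\ref{sec:three} deals with dimension three and contains the proof of Theorem~\ref{thm:three}. The remaining statements are deduced in Section~\ref{sec:pf3}.

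\section{Tame divisors}
\label{sec:tame}

Let $n\geq3$ and $X:=X_r^n$, so that $K_X=-(n+1)H+(n-1)\sum_iE_i$. Subvarieties are irreducible and reduced. If $d$ and all $m_i$ are non-negative, the cohomology of $D$ is that of a twisted ideal sheaf of fat points. Hence
\begin{equation}
\label{eq:h2}
 H^i(D)=0\quad\text{for }i\geq2,\qquad\text{if }d,m_1,\dots,m_r\geq0 .
\end{equation}
Forgetting a point with $m_i=0$ affects neither cohomology, nor nefness, nor bigness.

We shall specialize $X$ to blowing-ups $Y$ of $\mathbb P^n$ at $r$ distinct points. Then $h^i(X,D)\leq h^i(Y,D)$, and a class which is nef on $Y$ is nef on $X$ \cite[Prop.~1.4.14]{laz}. Moreover every subvariety of $X$ specializes to an effective cycle of $Y$ with connected support and the same intersection numbers. Indeed, as the points are very general, a component of the relative Hilbert scheme through it surjects onto the space of configurations.

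A nef real class satisfies $d\geq0$ and
\begin{equation}
\label{eq:lin}
 0\leq m_i\leq d,\qquad m_i+m_j\leq d\quad(i\neq j).
\end{equation}
For $r\geq2$ these inequalities give $\sum_im_i\leq rd/2$, and for $r\geq3$ equality forces $m_i=d/2$ for all $i$. If we order the points so that $m_1\geq\dots\geq m_r$ and put $m_i=0$ for $i>r$, then
\begin{equation}
\label{eq:dec}
 D=(d-m_1-m_2)H+(m_1-m_2)(H-E_1)+\sum_{s=2}^r(m_s-m_{s+1})A_s ,
\end{equation}
and all the coefficients are non-negative under~\eqref{eq:lin}. We refer to $H$, $H-E_1$, $A_2,\dots,A_r$ as the {\em generators}.

\begin{definition}
A subvariety $V$ is {\em null} for a nef real class $\xi$ if $\dim V>0$ and $\xi^{\dim V}\cdot V=0$. A nef divisor $D$ is {\em tame} if at most one $m_i$ is positive or if, after forgetting the points with $m_i=0$, each of its null subvarieties is a line $\ell_{ij}$. A divisor is {\em admissible} if it satisfies~\eqref{eq:lin} and $\sum_im_i\leq2^{n-1}d$. It is {\em critical} if it is a positive multiple of some $A_I$ with $|I|=2^n$.
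\end{definition}

Our goal in this section is the next statement.

\begin{proposition}
\label{pro:tame}
Every admissible divisor is nef. If $n\geq4$, every admissible divisor which is not critical is tame.
\end{proposition}

Before proving it we show what tameness implies for cohomology.

\begin{proposition}
\label{pro:van}
Let $D\neq0$ be a tame divisor of $X$. Then there is $k_0$ such that $H^i(kD+N)=0$ for all $i>0$, all $k\geq k_0$ and all nef divisors $N$ of $X$.
\end{proposition}

\begin{proof}
Let $Z$ be the union of the lines $\ell_{ij}$. They are pairwise disjoint, with normal bundle $\mathcal O(-1)^{\oplus n-1}$. We claim that for some $k_0>0$ there are $\mathbb Q$-divisors $P$ and $\Delta$ with
\[
 k_0D-K_X=P+\Delta,
\]
where $P$ is ample and the stable base locus of $\Delta$ lies in $Z$.

If $D=d(H-E_1)$, take $P:=3H-E_1-\varepsilon\sum_{j\geq2}E_j$ with $\varepsilon>0$ small and rational. Then
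\[
 \Delta=(n-1-\varepsilon)\sum_{j\geq2}(H-E_1-E_j)+c(H-E_1),
\]
with $c\geq0$ for large $k_0$, and the base locus of $|H-E_1-E_j|$ is $\ell_{1j}$.

If $D$ is not a multiple of any $H-E_i$, fix $b$ such that $P:=bH-K_X$ is ample, so that $\Delta=k_0D-bH$. If at most one $m_i$ is positive, then $\Delta$ is base point free for large $k_0$. Otherwise $\Delta$ is pulled back from the blowing-up of the points with $m_i>0$, where $D$ is nef and big and its null subvarieties are lines. On that variety choose an ample $P'$ with $P'-bH$ ample. By Nakamaye's theorem~\cite[Thm.~10.3.5]{laz}, for large $k_0$ the stable base locus of $k_0D-P'$ is the union of the null subvarieties of $D$. It contains the stable base locus of $k_0D-bH$ and misses the remaining points. This proves the claim.

Replace $\Delta$ with $\frac1m$ times a general member of $|m\Delta|$, for $m\geq2$ sufficiently divisible. By Bertini's theorem its multiplier ideal $\mathcal J$ is trivial outside $Z$. Let $L:=kD+N$ with $k\geq k_0$ and $N$ nef. Since $L-K_X-\Delta$ is ample, Nadel vanishing~\cite[Thm.~9.4.8]{laz} gives
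\[
 H^i(X,L)\simeq H^i(X,L\otimes\mathcal O_X/\mathcal J)\qquad\text{for }i>0 .
\]
The right hand side is zero for $i\geq2$. For $i=1$ it is a quotient of $H^1(L\otimes\mathcal O_X/\mathcal I_Z^t)$, where $\mathcal I_Z^t\subseteq\mathcal J$. This group vanishes, because on each line $\ell$ the sheaf $L\otimes \mathcal I_Z^j/\mathcal I_Z^{j+1}$ is a sum of line bundles of degree $L\cdot\ell+j\geq0$.
\end{proof}

We now describe the specialization used for Proposition~\ref{pro:tame}. Let $W$ be a vector space of quadrics of dimension $n-1$ which cuts out a smooth curve $\Gamma\subseteq\mathbb P^n$. The curve has degree $2^{n-1}$ and genus
\[
 g=1+(n-3)2^{n-2}.
\]
We choose $\Gamma$ with simple Jacobian. This is possible because a very general member of a very ample linear system on a smooth regular surface has simple Jacobian~\cite{cg}.

Let $Y$ be the blowing-up of $\mathbb P^n$ at $r$ very general points $p_1,\dots,p_r$ of $\Gamma$, and keep the name $\Gamma$ for the strict transform. On $Y$ we have
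\[
 D\cdot\Gamma=2^{n-1}d-\sum_im_i ,
\]
and the base locus of each generator lies in $\Gamma\cup E_1\cup\dots\cup E_r$.

\begin{lemma}
\label{lem:cl}
Let $n\geq4$ and let $S\subseteq\mathbb P^n$ be the scheme defined by any hyperplane of $W$. Then $S$ is a normal irreducible surface, smooth along $\Gamma$, whose divisor class group is countable.
\end{lemma}

\begin{proof}
The curve $\Gamma$ is cut out on $S$ by one more quadric. Hence each component of $S$ is a surface containing $\Gamma$, and $S$ is smooth along $\Gamma$. So $S$ is an irreducible complete intersection with finitely many singular points, and therefore it is normal.

Let $\tilde S$ be a resolution which is an isomorphism over the smooth locus. For a smooth nef and big curve $C\subseteq\tilde S$, Kawamata--Viehweg vanishing shows that $H^1(\mathcal O_{\tilde S})\to H^1(\mathcal O_C)$ is injective. Taking $C=\Gamma$ we see that ${\rm Pic}^0(\tilde S)\to{\rm Pic}^0(\Gamma)$ has finite kernel, so that $h^1(\mathcal O_{\tilde S})$ is $0$ or $g$. Taking for $C$ a general hyperplane section we get $h^1(\mathcal O_{\tilde S})\leq 1+(n-4)2^{n-3}<g$. Thus ${\rm Pic}(\tilde S)$ is finitely generated, and it surjects onto the class group of $S$.
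\end{proof}

The next lemma rests on the lack of relations among very general points in ${\rm Pic}(\Gamma)$, an idea used in~\cite{lo} for eight points of $\mathbb P^3$.

\begin{lemma}
\label{lem:curves}
Let $n\geq4$ and let $C\neq\Gamma$ be an irreducible curve of $Y$ with $A_r\cdot C=0$. Then $C$ is a line $\ell_{ij}$, and it is disjoint from $\Gamma$.
\end{lemma}

\begin{proof}
Since $A_r$ is ample on each $E_i$, the image $\bar C\subseteq\mathbb P^n$ of $C$ is a curve. The elements of $W$ give sections of $A_r$ whose common zero locus in $Y$ is $\Gamma$. One of them is not identically zero on $C$, and so it has no zeros on $C$. Hence $C\cap\Gamma=\emptyset$, and the elements of $W$ vanishing on $C$ form a hyperplane. Therefore $\bar C$ lies on a surface $S$ as in Lemma~\ref{lem:cl}, and it cuts on $\Gamma$ a divisor
\[
 \sum_{i\in I}\nu_ip_i,\qquad I:=\{i\,:\,p_i\in\bar C\},\quad \nu_i>0 .
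\]

We claim that $|I|\leq n-2$. Fix a set $I$ with $|I|\geq n-1$ and positive integers $\nu_i$. Consider the triples $(x,S,B)$, where $x\in\Gamma^I$, the surface $S$ is as in Lemma~\ref{lem:cl}, and $B\neq\Gamma$ is an irreducible curve of $S$ which cuts $\sum_i\nu_ix_i$ on $\Gamma$. These triples are parametrized by countably many irreducible varieties $T$. It suffices to show that none of them dominates $\Gamma^I$.

The map
\[
 \alpha\colon\Gamma^I\to{\rm Pic}(\Gamma),\qquad x\mapsto\sum_i\nu_ix_i
\]
has generic rank $\min\{|I|,g\}\geq n-1$, since the image of its differential is spanned by the points $x_i$ of the canonical curve. On the other hand, the surfaces $S$ are parametrized by $\mathbb P^{n-2}$. By Lemma~\ref{lem:cl}, on each fiber of $T\to\mathbb P^{n-2}$ the class $\alpha(x)$ takes countably many values, hence finitely many. So the image of $T$ in ${\rm Pic}(\Gamma)$ has dimension at most $n-2$, and the claim follows.

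We can now take the $p_i$, $i\in I$, to be coordinate points. The monomials $x_ax_b$ with $a\neq b$ give sections of $A_I$, which has degree zero on $C$. So the ratio of two such monomials not vanishing on $\bar C$ is constant on $\bar C$. If at least three coordinates were not identically zero on $\bar C$, the ratio $x_a/x_b=x_ax_c/x_bx_c$ of any two of them would be constant, which is absurd. Thus $\bar C$ is a line, and it contains two of the points because $A_r\cdot C=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:tame}]
Let $D$ be admissible. On $Y$ it is non-negative on $\Gamma$ and on the curves inside the $E_i$. By~\eqref{eq:dec} it is non-negative on all other curves. So $D$ is nef on $Y$ and on $X$.

Now let $n\geq4$ and let $D$ be non-critical. We may assume $r\geq2$ and $m_1\geq\dots\geq m_r>0$, so that $A_r$ occurs in~\eqref{eq:dec}. We first show that every null subvariety of $D$ on $Y$ is either $\Gamma$ or a line $\ell_{ij}$.

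Suppose that $D\cdot\Gamma>0$. Then $D$ is ample on its base locus, hence semiample by the Zariski--Fujita theorem~\cite[Rem.~2.1.32]{laz}. A curve $C$ with $D\cdot C=0$ is not contained in $\Gamma\cup\bigcup_iE_i$. All generators are then non-negative on $C$, so that $A_r\cdot C=0$ and $C$ is a line by Lemma~\ref{lem:curves}. The null subvarieties of a semiample divisor are covered by null curves, so they are lines.

Suppose that $D\cdot\Gamma=0$. As $D$ is not critical we have $r>2^n$, that is $A_r\cdot\Gamma<0$. So some generator $G$ with $G\cdot\Gamma>0$ occurs in~\eqref{eq:dec}. For a large integer $c$ the previous case applies to $D_1:=A_r+cG$, and $cD-D_1$ is a sum of generators. Let $V$ be a positive-dimensional subvariety which is not a line $\ell_{ij}$ and is not contained in $\Gamma\cup\bigcup_iE_i$. Then $D_1|_V$ is big and $(cD-D_1)|_V$ is effective, so that $D|_V$ is big and $V$ is not null. Subvarieties of the $E_i$ are not null either.

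Finally let $V$ be a null subvariety of $D$ on $X$. Every component of its limit on $Y$ is null. The limit is connected, while $\Gamma$ and the lines are pairwise disjoint. Hence $V$ is a curve whose class is a multiple of $\ell_{ij}$ or of $\Gamma$. In the first case $(H-E_i-E_j)\cdot V<0$, so that $V=\ell_{ij}$.

In the second case $r>2^n$, and we have $A_{2^n}\cdot V=0$ and $E_r\cdot V>0$. Specialize again, sending the first $2^n$ points to very general points of $\Gamma$ and the others to general points of $\mathbb P^n$. The class $A_{2^n}$ is still nef. So the limit of $V$ has a component of $A_{2^n}$-degree zero whose image in $\mathbb P^n$ is a curve through the general point $p_r$. This contradicts Lemma~\ref{lem:curves}, applied to the first $2^n$ points.
\end{proof}

\begin{remark}
Our specialization is the one of~\cite[Ex.~3.5]{luv}. The proof of~\cite[Thm.~3]{luv} uses instead a complete intersection of $n$ quadrics, and for $r\geq2^n-2$ this creates null curves which are not lines. Indeed, the line through two of the $2^n$ points lies on $n-1$ independent quadrics of the system, and the residual curve has degree $2^{n-1}-1$ and contains the other $2^n-2$ points. For this reason we do not rely on that theorem.
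\end{remark}

\section{Proof of Theorems~\ref{thm:crit} and~\ref{thm:equiv}}
\label{sec:pf12}

In this section $n\geq4$ and $r\geq2$. We first bound from below the canonical class of a null subvariety by moving the points, in the manner of Ein~\cite{ein} and Xu~\cite{xu}.

\begin{lemma}
\label{lem:can}
Let $\xi$ be a nef real class of $X$ with all $m_i>0$. Let $V$ have minimal dimension $s$ among the null subvarieties of $\xi$ other than the lines $\ell_{ij}$. Then, for a resolution $f\colon\tilde V\to V$,
\[
 K_{\tilde V}\cdot(f^*\xi)^{s-1}>0 .
\]
\end{lemma}

\begin{proof}
Put $\gamma:=\xi^{s-1}\cdot V$ and
\[
 \delta:=H\cdot\gamma,\qquad \mu_i:=E_i\cdot\gamma,\qquad \mu:=\sum_i\mu_i .
\]
As $\xi$ is ample on $E_i$, the variety $V$ is not contained in $E_i$. For the same reason $\mu_i\geq0$, with equality only if $V\cap E_i=\emptyset$. The generators $H$ and $H-E_1$ are non-negative on $\gamma$, and $A_t\cdot\gamma\geq A_r\cdot\gamma$ for all $t$. Since $\xi\cdot\gamma=0$ and $A_r$ occurs in the decomposition~\eqref{eq:dec} of $\xi$, we get $A_r\cdot\gamma\leq0$, that is
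\begin{equation}
\label{eq:mu}
 \mu\geq2\delta .
\end{equation}

We claim that $V$ meets at least $n+3$ exceptional divisors. Otherwise choose $I$, with $2\leq|I|\leq n+2<2^n$, such that $V$ misses $E_i$ for $i\notin I$. Then $V$ can be viewed in the blowing-up of the points indexed by $I$, where it is null for $\xi':=dH-\sum_{i\in I}m_iE_i$. By~\eqref{eq:dec} and Proposition~\ref{pro:tame}, the class $\xi'$ is the sum of a nef class and a positive multiple of the tame divisor $A_I$. So $V$ is null for $A_I$ and is a line, a contradiction. Renumbering the points so that $\mu_1\geq\mu_2\geq\cdots$, we obtain
\begin{equation}
\label{eq:small}
 0<\mu_{n+2}<\frac{\mu}{n+2}.
\end{equation}

Take $p_1,\dots,p_{n+1}$ as coordinate points and let $\mathbb T\subseteq X_{n+1}^n$ be the torus. Let $U\subseteq\mathbb T^{r-n-1}$ parametrize the remaining points. Let $\mathcal X\to U$ be the blowing-up of $X_{n+1}^n\times U$ along the tautological sections, with exceptional divisors $\mathcal E_i$, $i\geq n+2$. Since the points are very general, $f$ spreads out over an \'etale neighborhood $U'$ of the given configuration. That is, $f$ is a fiber of a morphism $\tilde{\mathcal V}\to\mathcal X\times_UU'$, with $\tilde{\mathcal V}$ smooth over $U'$. Its differential is injective at the general point of $\tilde V$. Taking the wedge product with $\det T_{\tilde{\mathcal V}}$ we get a non-zero map
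\[
 \omega\colon\ {\textstyle\bigwedge^{n-s}}f^*T_{\mathcal X}\to\mathcal O_{\tilde V}(K_{\tilde V}-f^*K_X).
\]

There are two kinds of vector fields on $\mathcal X$. The diagonal action of $\mathbb T$ on $X_{n+1}^n\times U$ preserves the sections and gives $n$ regular fields. For each $i\geq n+2$, the action of $\mathbb T$ on the point $p_i$ alone gives $n$ rational fields, with at most a simple pole along $\mathcal E_i$ and no other poles. Together these fields span $T_{\mathcal X}$ over $\mathbb T\times U$, away from the $\mathcal E_i$. In particular they do so at the general point of $V$, since $V$ meets $E_{n+2}$. Hence $\omega$ is non-zero on the product of some $n-s$ of them. This means that
\[
 K_{\tilde V}-f^*K_X+f^*(E_{i_1}+\dots+E_{i_c})
\]
is effective, for some $c\leq n-s\leq n-1$ and some indices $i_1,\dots,i_c\geq n+2$. Intersecting with $(f^*\xi)^{s-1}$ and using~\eqref{eq:mu} and~\eqref{eq:small} we conclude that
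\begin{align*}
 K_{\tilde V}\cdot(f^*\xi)^{s-1}
 &\geq(n-1)\mu-(n+1)\delta-(n-1)\mu_{n+2}\\
 &>\Big(\frac{n-3}{2}-\frac{n-1}{n+2}\Big)\mu
 =\frac{(n-4)(n+1)}{2(n+2)}\,\mu\geq0 .\qedhere
\end{align*}
\end{proof}

\begin{lemma}
\label{lem:h1}
Let $\xi$ be a nef real class of $X$ with all $m_i>0$, having a null subvariety other than the lines $\ell_{ij}$. Let $L_j=k_j\xi+\eta_j$ be nef divisors, where the real numbers $k_j$ tend to $+\infty$ and the real classes $\eta_j$ tend to $0$. Then $h^1(L_j)>0$ for $j\gg0$.
\end{lemma}

\begin{proof}
We first observe that for every coherent sheaf $\mathcal G$ on $X$
\[
 H^i(\mathcal G\otimes L_j)=0\qquad\text{for }i\geq2\text{ and }j\gg0 .
\]
Indeed, take a resolution $\dots\to\mathcal G_1\to\mathcal G_0\to\mathcal G\to0$ by finite sums of line bundles. The degree and all the multiplicities of $L_j$ tend to infinity. So for $j\gg0$ we can apply~\eqref{eq:h2} to all the summands of $\mathcal G_0\otimes L_j,\dots,\mathcal G_n\otimes L_j$, and the assertion follows by chasing through the resolution.

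Let $V$, $s$ and $f$ be as in Lemma~\ref{lem:can}. Applying the observation to $\mathcal I_V$ and to $\mathcal O_V$ we get, for $j\gg0$,
\[
 h^1(X,L_j)\geq h^1(V,L_j)\geq-\chi(V,L_j).
\]
The sheaves $R^if_*\mathcal O_{\tilde V}$ with $i>0$ are supported in dimension at most $s-2$. The sheaf $\mathcal Q:=f_*\mathcal O_{\tilde V}/\mathcal O_V$ is supported in dimension at most $s-1$, and $\chi(\mathcal Q\otimes L_j)/k_j^{s-1}$ has a non-negative limit because $\xi$ is nef. By Riemann--Roch on $\tilde V$ we obtain
\begin{align*}
 \chi(V,L_j)
 &\leq\frac{(f^*L_j)^s}{s!}-\frac{K_{\tilde V}\cdot(f^*L_j)^{s-1}}{2(s-1)!}+o(k_j^{s-1})\\
 &=-\frac{K_{\tilde V}\cdot(f^*\xi)^{s-1}}{2(s-1)!}\,k_j^{s-1}+o(k_j^{s-1}),
\end{align*}
where we used $\xi^s\cdot V=0$ and $\eta_j\to0$. By Lemma~\ref{lem:can} this is negative for $j\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Clearly $(4)\Rightarrow(1)\Rightarrow(2)$. Lemma~\ref{lem:h1}, applied to $L_j=jD$, gives $(2)\Rightarrow(3)$. Proposition~\ref{pro:van} gives $(3)\Rightarrow(4)$.
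\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Assume (1), and suppose that there are infinitely many special nef classes $D_j$, of degrees $d_j$, with $D_j^n\geq\varepsilon d_j^n$. By~\eqref{eq:lin} we have $d_j\to\infty$. Passing to a subsequence and renumbering the points, we may assume that all the $D_j$ have non-increasing multiplicities and that $D_j/d_j$ converges to a class $\xi$ with $\xi^n>0$.

If only generators $A_s$ with $s\geq2^n$ occurred in the decomposition~\eqref{eq:dec} of $\xi$, then $2^n$ multiplicities of $\xi$ would equal half its degree, and $\xi^n\leq0$. So one of $H$, $H-E_1$, or $A_s$ with $s<2^n$ occurs. Call it $G$. It is tame by Proposition~\ref{pro:tame}. Let $k_0$ be given by Proposition~\ref{pro:van} for $G$. The coefficient of $G$ in $D_j$ tends to infinity. Hence for $j\gg0$ the class $D_j-k_0G$ satisfies~\eqref{eq:lin} and has positive top self-intersection. By (1) it is nef, so that $h^1(D_j)=0$, a contradiction.

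Now assume that (1) fails. The inequalities in (1) define a closed convex cone $\mathcal C\subseteq\mathbb R^{r+1}$ which strictly contains the nef cone. So the part $\Omega$ of the boundary of the nef cone lying in the interior of $\mathcal C$ is a non-empty topological manifold of dimension $r$.

There is a class $\xi\in\Omega$ whose coordinates are either all rational or linearly independent over $\mathbb Q$. Indeed, if there is none of the second kind, then $\Omega$ is covered by countably many rational hyperplanes. By Baire's theorem a non-empty open subset of $\Omega$ lies in one of them. This subset is then open in the hyperplane, so it contains a rational class.

In both cases there are integral classes $L_j=k_j\xi+\eta_j$ with $k_j\to+\infty$, with $\eta_j$ nef and with $\eta_j\to0$. In the rational case take $\eta_j=0$. In the other case, by Kronecker's theorem, every half-line $\{k\xi\,:\,k\geq k'\}$ is dense in $\mathbb R^{r+1}/\mathbb Z^{r+1}$, so that $\eta_j$ can be taken small and ample.

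The class $\xi$ is nef but not ample, so it has a null subvariety by the Nakai criterion for real classes~\cite[Thm.~2.3.18]{laz}. As $\xi$ is interior to $\mathcal C$, it has $\xi^n>0$, all its multiplicities are positive, and no line $\ell_{ij}$ is null. Lemma~\ref{lem:h1} gives $h^1(L_j)>0$ for $j\gg0$. Also $h^0(L_j)\geq\chi(L_j)>0$ for $j\gg0$, by~\eqref{eq:h2} and $\xi^n>0$. So the $L_j$ are special nef classes whose rays converge to that of $\xi$, and (2) fails.

The last assertion follows by applying (2) to the multiples of a nef and big divisor.
\end{proof}

\section{Dimension three}
\label{sec:three}

For $n=3$ the curve $\Gamma$ of Section~\ref{sec:tame} is elliptic, and the admissible divisors can be treated directly, as in~\cite{dl}.

\begin{proposition}
\label{pro:three}
An admissible divisor of $X_r^3$ has no higher cohomology.
\end{proposition}

\begin{proof}
Let $S\subseteq Y$ be the strict transform of a smooth quadric containing $\Gamma$. We prove by induction on $d$ that an admissible $D$ has no higher cohomology on $Y$ and on $S$. We may assume that all $m_i$ are positive. If $r\leq1$, both varieties are toric and $D$ is nef, so that Demazure vanishing~\cite[Thm.~9.2.3]{cls} applies.

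If $r\geq2$, then $D':=D-A_r$ satisfies~\eqref{eq:lin}. It is admissible: this is automatic for $r\leq8$, and for $r\geq8$ we have $D'\cdot\Gamma\geq D\cdot\Gamma$. The line bundle $\mathcal O_\Gamma(D)$ has non-negative degree, and it is non-trivial because the points are very general on $\Gamma$. So it has no $H^1$, and we conclude by the exact sequences
\begin{gather*}
 0\to\mathcal O_S(D')\to\mathcal O_S(D)\to\mathcal O_\Gamma(D)\to0,\\
 0\to\mathcal O_Y(D')\to\mathcal O_Y(D)\to\mathcal O_S(D)\to0 .\qedhere
\end{gather*}
\end{proof}

For Theorem~\ref{thm:three} we need the following nef classes on the plane blown up at ten points.

\begin{proposition}
\label{pro:ten}
Let $q\geq3$ be odd and $a:=(q^2-1)/4$. Then
\[
 L_q:=(2a+1)\Big(3H-\sum_{i=1}^8E_i\Big)-2aE_9-qE_{10}
\]
is nef on $X_{10}^2$. It satisfies $L_q^2=0$ and $K_{X_{10}^2}\cdot L_q=q-1$.
\end{proposition}

We degenerate to an elliptic ruled surface, as Petrakiev~\cite{pet} does for homogeneous classes. There we construct a curve by a parity argument modeled on~\cite{bs}. We control it on the quotient by an involution, in the spirit of~\cite{tv}. Symmetries are also used in~\cite{mmsz}, to produce irrational Seshadri constants.

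Let $(E,o)$ be an elliptic curve and let $\mathcal N\in{\rm Pic}^0(E)$ be non-torsion. The ruled surface $R:=\mathbb P(\mathcal O_E\oplus\mathcal N)$ has two disjoint sections $\sigma_0,\sigma_1$. They are numerically equivalent, have square zero, and $K_R=-\sigma_0-\sigma_1$. Their complement is an algebraic group, an extension of $E$ by $\mathbb C^*$. Its inversion extends to an involution $\iota$ of $R$ which exchanges $\sigma_0$ and $\sigma_1$. This involution has eight fixed points, near which it acts as $-1$ in suitable coordinates. Let $F$ be the fiber over $o$ and let $x\in F$ be the identity of the group.

\begin{lemma}
\label{lem:curve}
The system $|a(\sigma_0+\sigma_1)+F|$ contains an irreducible and reduced curve $C$ with multiplicity exactly $q$ at $x$.
\end{lemma}

\begin{proof}
Put $M:=a(\sigma_0+\sigma_1)+F$. The space of rational functions with poles bounded by $M$ splits under $\mathbb C^*$ into one-dimensional summands
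\[
 H^0(R,M)=\bigoplus_{j=-a}^aH^0(E,\mathcal N^j(o)).
\]
The involution exchanges the summands $j$ and $-j$ and fixes the constants. So the invariant functions $\varphi$ form a space of dimension $a+1$. At $x$ the divisor $M$ has an odd local equation, and hence so does $M+{\rm div}\,\varphi$. Killing the terms of degrees $1,3,\dots,q-2$ imposes $2+4+\dots+(q-1)=a$ conditions. Thus there is an invariant divisor in $|M|$ with multiplicity at least $q$ at $x$.

This divisor has degree one on the nef class $\sigma_0$. No complete curve is disjoint from both sections, since $\mathcal N$ would become trivial on it and so would be torsion. Hence the divisor has the form $C+c(\sigma_0+\sigma_1)$, where $c\geq0$ and $C$ is irreducible, reduced and invariant, with $C\cdot\sigma_0=1$. We have $C^2=4(a-c)$, and the multiplicity $\nu$ of $C$ at $x$ is at least $q$.

Blow up the eight fixed points and let $\rho$ be the quotient map by $\iota$, onto a smooth surface $\bar R$. It is ramified along the exceptional curves, so that $\rho^*K_{\bar R}$ is the pullback of $K_R$. The strict transform of $C$ is $\rho^*B$ for an irreducible curve $B$, and $K_{\bar R}\cdot B=\frac12K_R\cdot C=-1$. By adjunction $B^2\geq-1$. Therefore
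\[
 -2\leq2B^2\leq C^2-\nu^2=q^2-1-4c-\nu^2,
\]
which forces $c=0$ and $\nu=q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:ten}]
The two intersection numbers are a direct computation. Choose $y\in\sigma_1$ outside $C\cup F$. Let $R'$ be the blowing-up of $R$ at $x$ and $y$, and keep the same names for strict transforms. On $R'$ we have
\[
 C^2=\sigma_1^2=-1,\qquad C\cdot\sigma_1=1 .
\]
So $C+\sigma_1$ has degree zero on both its components, and hence it is nef.

Let $e_1$ be the strict transform of the fiber through $y$ and let $e_2$ be the exceptional curve over $x$. The curves $e_1,e_2,\sigma_1$ are pairwise disjoint. Contracting $e_1$ and $e_2$ gives a ruled surface over $E$ with disjoint sections of squares $1$ and $-1$. Contracting also $\sigma_1$ gives the projective cone over $E$ defined by a line bundle of degree one. This cone is a sextic
\[
 S_0=\{w^2=z^3+\alpha u^4z+\beta u^6\}\subseteq\mathbb P(1,1,2,3),
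\]
in coordinates $u,v,z,w$, and $e_1,e_2$ map to distinct smooth points of it.

The pullback $h$ of $\mathcal O_{S_0}(1)$ to $R'$ is numerically equivalent to $\sigma_0+e_1$. The classes $h,e_1,e_2$ have squares $1,-1,-1$ and form an orthogonal basis of $\sigma_1^\perp$. Their intersections with $C+\sigma_1$ are $2a+1$, $2a$ and $q$, so that
\[
 C+\sigma_1\equiv(2a+1)h-2ae_1-qe_2 .
\]
Thus the right hand side is nef on the blowing-up of $S_0$ at the two points.

The sextics which avoid the singular points of $\mathbb P(1,1,2,3)$, with two distinct smooth points marked, form an irreducible family on which $\mathcal O(1)$ is invertible. Its very general member is a del Pezzo surface of degree one, with $\mathcal O(1)=-K$ and two very general points. By~\cite[Prop.~1.4.14]{laz} the above class is nef on the corresponding blowing-up, where it equals $L_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
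Let $Q\sim A_9$ be the strict transform of the quadric through the nine points. It is a smooth quadric blown up at nine very general points, hence a surface $X_{10}^2$. Blowing up only the first seven points gives a del Pezzo surface of degree one, whose anticanonical class is the restriction of $A_7$. Therefore $D_q=(2a+1)A_7-2aE_8-qE_9$ restricts to $L_q$ on $Q$. We also have
\[
 D_q=A_7+(2a-q)A_8+qQ ,
\]
where $2a>q$, and $A_7,A_8$ are nef by Proposition~\ref{pro:tame}. So $D_q$ is non-negative on the curves not contained in $Q$. It is non-negative on those contained in $Q$ by Proposition~\ref{pro:ten}. Hence $D_q$ is nef, and it is big because $A_7^3=1$.

By~\eqref{eq:h2} we have $h^0(kD_q)\geq h^0(kD_q-Q)\geq\chi(kD_q-Q)$, and so
\[
 h^1(kD_q)\geq\chi(kD_q-Q)-\chi(kD_q)=-\chi(Q,kL_q)=\frac{q-1}{2}\,k-1 .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:range} and Corollary~\ref{cor}}
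\label{sec:pf3}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
By Proposition~\ref{pro:tame} the divisors in the statement are exactly the admissible ones. Part (1) is Proposition~\ref{pro:three}. Let $n\geq4$. A non-critical admissible divisor is asymptotically non-special by Propositions~\ref{pro:tame} and~\ref{pro:van}. A critical divisor has $D^n=0$, so it is asymptotically special by Theorem~\ref{thm:crit} on $X_{2^n}^n$.

By Gordan's lemma the admissible classes form a finitely generated monoid. As generators of it we can take the $A_I$ with $|I|=2^n$, together with finitely many non-zero, non-critical classes $G_1,\dots,G_t$. The $G_j$ are tame, and so are the sums $A_I+A_J$ with $I\neq J$ and $|I|=|J|=2^n$. Choose one $k_0$ which works in Proposition~\ref{pro:van} for all of these classes. If
\[
 D=\sum_jc_jG_j+\sum_{|I|=2^n}c_IA_I\qquad(c_j,c_I\in\mathbb N)
\]
has non-zero higher cohomology, then all $c_j$ are less than $k_0$, and at most one $c_I$ is at least $k_0$. This gives the finite set $\mathcal F$.
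\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If (3) holds, every nef divisor is admissible, and for $n\geq4$ none is critical. So Theorem~\ref{thm:range} gives (2). Applying (2) to the multiples of a nef divisor gives (1).

If (3) fails, then either $n\geq4$ and $r\geq2^n$, or $n=3$ and $r\geq9$. In the first case $A_{2^n}$ is nef and asymptotically special by Theorem~\ref{thm:range}. In the second case so is the pullback of $D_3$, by Theorem~\ref{thm:three}. Hence (1) fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bs}
Th.~Bauer, {\em Seshadri constants and periods of polarized abelian varieties}, with an appendix by Th.~Bauer and T.~Szemberg, Math. Ann. {\bf 312} (1998), 607--623.

\bibitem{chmr}
C.~Ciliberto, B.~Harbourne, R.~Miranda and J.~Ro\'e, {\em Variations on Nagata's conjecture}, in: A celebration of algebraic geometry, Clay Math. Proc. {\bf 18}, Amer. Math. Soc., 2013, 185--203.

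\bibitem{cg}
C.~Ciliberto and G.~van der Geer, {\em On the Jacobian of a hyperplane section of a surface}, in: Classification of irregular varieties, Lecture Notes in Math. {\bf 1515}, Springer, 1992, 33--40.

\bibitem{clo}
I.~Coskun, J.~Lesieutre and J.~C.~Ottem, {\em Effective cones of cycles on blowups of projective space}, Algebra Number Theory {\bf 10} (2016), 1983--2014.

\bibitem{cls}
D.~Cox, J.~Little and H.~Schenck, {\em Toric varieties}, Grad. Stud. Math. {\bf 124}, Amer. Math. Soc., 2011.

\bibitem{dl}
C.~De Volder and A.~Laface, {\em On linear systems of $\mathbb P^3$ through multiple points}, J. Algebra {\bf 310} (2007), 207--217.

\bibitem{ein}
L.~Ein, {\em Subvarieties of generic complete intersections}, Invent. Math. {\bf 94} (1988), 163--169.

\bibitem{lu04}
A.~Laface and L.~Ugaglia, {\em A counterexample to a conjecture on linear systems on $\mathbb P^3$}, Adv. Geom. {\bf 4} (2004), 365--371.

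\bibitem{lu26}
A.~Laface and L.~Ugaglia, {\em Maximal multipoint Seshadri constants and non-polyhedral nef cones}, arXiv:2612.07738.

\bibitem{luv}
A.~Laface, L.~Ugaglia and M.~Vilches, {\em Equivalent conjectures on blowing-ups of $\mathbb P^2$}, arXiv:2405.07716.

\bibitem{laz}
R.~Lazarsfeld, {\em Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem{lo}
J.~Lesieutre and J.~C.~Ottem, {\em Curves disjoint from a nef divisor}, Michigan Math. J. {\bf 65} (2016), 321--332.

\bibitem{mmsz}
G.~Malara, \L.~Merta, J.~Szpond and M.~Zieli\'nski, {\em Dihedral reflections and an infinite series of irrational Seshadri constants}, arXiv:2610.01783.

\bibitem{oai}
OpenAI, {\em Maximal multipoint Seshadri constants in higher dimensions}, preprint, October 2026, \url{https://github.com/openai/math}.

\bibitem{pet}
I.~Petrakiev, {\em Homogeneous interpolation and some continued fractions}, Trans. Amer. Math. Soc. Ser. B {\bf 1} (2014), 23--44.

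\bibitem{tv}
A.~Treibich and J.-L.~Verdier, {\em Solitons elliptiques}, in: The Grothendieck Festschrift III, Progr. Math. {\bf 88}, Birkh\"auser, 1990, 437--480.

\bibitem{xu}
G.~Xu, {\em Curves in $\mathbb P^2$ and symplectic packings}, Math. Ann. {\bf 299} (1994), 609--613.

\end{thebibliography}

\end{document}
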